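# The zero-flux problem for degenerate parabolic–hyperbolic equations is well posed in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence, uniqueness and $L^1$ contraction for $\partial_tu+\operatorname{div}(A(u)-b(u)\nabla u)=0$ with zero-flux boundary condition on bounded, piecewise $C^3$ domains of $\mathbb R^d$. The flux $A$ is Lipschitz, and $b$ is any bounded measurable positive semidefinite matrix function. No nondegeneracy is assumed. The case of scalar $b$ solves an open problem of Andreianov and Karimou Gazibo. For $C^2$ coefficients we also solve the mixed Dirichlet/zero-flux problem, with no relation imposed between the domain and the diffusion.

## 1. Introduction

Let $Q=(0,T)\times\Omega$ and $S=(0,T)\times\partial\Omega$, and let $n$ be the outer normal. We study
$$
\begin{aligned}
&\partial_tu+\operatorname{div}\big(A(u)-b(u)\nabla u\big)=0\ \text{ in }Q,&&u(0)=u_0,\\
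&\big(A(u)-b(u)\nabla u\big)\cdot n=0\ \text{ on }S_N=(0,T)\times\Gamma_N,\qquad&&u=u_b\ \text{ on }S_D=(0,T)\times\Gamma_D .
\end{aligned}\tag{1.1}
$$
The matrix $b(u)\ge0$ may vanish on intervals, and its kernel may rotate with $u$.

**Known results.** The Cauchy problem was solved by Chen and Perthame [CP]. The Dirichlet problem was solved for scalar $b$ in [C, MPT], and for anisotropic $b$ with homogeneous data in [LW] and on rectangles in [KO].

The zero-flux condition, which models a closed vessel in sedimentation, is harder. The total flux is only in $L^2$ and its normal component vanishes only weakly, yet uniqueness requires multiplying it by $\operatorname{sgn}(u-v)$. The uniqueness results known to me cover the following cases.

- $b=0$, by strong traces: Bürger, Frid and Karlsen [BFK]; see also [AS].
- Scalar diffusion with no hyperbolic interval: Andreianov and Bouhsiss [AB].
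- $d=1$: Andreianov and Karimou Gazibo [AG1].
- Rectangles, under a nonlinearity–diffusivity condition [R].
- Products $\Omega'\times\Omega''$ with essentially isotropic diffusion in $x''$ only, and zero flux on $\partial\Omega'\times\Omega''$, under a quantitative nondegeneracy condition. This is due to Frid and Li [FL] and, with noise, to Frid, Li, Marroquin, Nariyoshi and Zeng [FLMNZ]. There $b\,n\equiv0$ on $\Gamma_N$, so no diffusion crosses the zero-flux boundary.

For $d>1$, uniqueness is stated as an open problem in [AG2], even for scalar $b$ with one hyperbolic interval. Frid and Li also single out the removal of nondegeneracy as a difficult problem, because uniqueness of measure-valued solutions was not available under this boundary condition.

**What is new.** Theorem 1 proves well-posedness for general $b$ on general domains, without nondegeneracy and in the class of measure-valued solutions. Corollary 2 solves the problem of [AG2] in their own formulation.

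The theorem is deterministic. The proof doubles the time variable, and I do not treat the Itô noise of [FLMNZ].

**Method.** There are two new steps.

1. Averaged over boundary boxes of size $\varepsilon\times\varepsilon^2$, the flux carried by $\{u>c\}$ has a sign, uniformly in $c$ (Section 4). The test functions are constant along stationary zero-flux profiles, in the spirit of the adapted entropies of [AP].
2. This sign is transferred to Kato's inequality by a kernel whose normal width grows like $\varepsilon s^{3/4}$ with the distance $s$ to the boundary (Section 5). The two solutions are tested against *different* weights, which cancels the leading error caused by the growth.

The kernel resembles the variable steps of Ditzian and Totik in approximation theory. The Dirichlet part adapts Carrillo's one-sided doubling [C]. Existence follows DiPerna's measure-valued strategy.

## 2. Results

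We make the following assumptions.

**(H1)** $\Omega\subset\mathbb R^d$ is a bounded Lipschitz domain and $\partial\Omega=\Gamma_N\sqcup\Gamma_D\sqcup\Sigma$. The sets $\Gamma_N,\Gamma_D$ are relatively open, $\Gamma_N$ is of class $C^3$, and $|\{\operatorname{dist}(\cdot,\Sigma)<r\}|\le Cr^2$ for small $r$.

**(H2)** $A:[0,1]\to\mathbb R^d$ is Lipschitz and $A(0)\cdot n=A(1)\cdot n=0$ on $\Gamma_N$. Moreover $b=\sum_{i=1}^d\sigma_i\otimes\sigma_i$, with $\sigma_i:[0,1]\to\mathbb R^d$ bounded and Borel.

**(H3)** Only if $\Gamma_D\neq\emptyset$: $A,\sigma_i\in C^2$ and $u_b\in C^2(\mathbb R^{1+d};[0,1])$.

Smooth domains, their products, and Lipschitz polyhedra satisfy (H1). The condition on $A\cdot n$ is the usual one that makes $[0,1]$ invariant. Subtracting a constant, we assume $A(0)=0$.

Dots denote derivatives of functions of one variable. Write $z=(t,x)$, $a=\dot A$, and
$$X_0=\partial_t+a(\xi)\cdot\nabla,\qquad X_i=\sigma_i(\xi)\cdot\nabla .$$
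Unmarked sums run over $1\le i\le d$. For a Young measure $(\nu_z)_{z\in Q}$ on $[0,1]$, put $f(z,\xi)=\nu_z((\xi,1])$ and
$$\langle f,\psi\rangle=\int_Q\!\int_0^1f\psi\,d\xi\,dz,\qquad\langle\nu,\psi\rangle=\int_Q\!\int\psi\,d\nu_z\,dz .$$

**Definition.** A *measure-valued solution* consists of $\nu$, a field $Z\in L^2(d\nu_zdz;\mathbb R^d)$, and a measurable $\bar f:S\times(0,1)\to[0,1]$ equal to $1_{u_b>\xi}$ on $S_D$, satisfying two conditions. First, for all $\psi\in C^1(\bar Q\times[0,1])$ and $i\ge1$,
$$\langle f,X_i\psi\rangle+\langle\nu,Z_i\psi\rangle=\int_S\!\int_0^1\bar f\,\sigma_i\cdot n\,\psi .\tag{2.1}$$
Second, if in addition $\psi_\xi\ge0$, $\psi|_{t=T}=0$ and $\psi(z,u_b(z))=0$ on $S_D$, then
$$\langle f,X_0\psi\rangle-\sum\langle\nu,Z_iX_i\psi\rangle+\int_\Omega\!\int_0^{u_0}\psi|_{t=0}+\int_S\!\int_0^1\bar f\,A\cdot n\,\psi_\xi\ \ge\ \langle\nu,|Z|^2\psi_\xi\rangle.\tag{2.2}$$
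If $\nu_z=\delta_{u(z)}$, we call $u$ an *entropy solution*.

For a classical solution, $Z_i=\sigma_i(u)\cdot\nabla u$ and $\bar f=1_{u|_S>\xi}$. Then (2.1) is the chain rule combined with Green's formula, and (2.2) comes from multiplying (1.1) by $\psi(z,u)$. In the interior this is the notion of [CP]. The boundary term is modelled on [BFK].

**Theorem 1.** *Assume (H1)–(H3), and let $u_0:\Omega\to[0,1]$ be measurable.*

1. *Problem (1.1) has exactly one entropy solution $u$. It belongs to $C([0,T];L^1(\Omega))$, and every measure-valued solution has $\nu=\delta_u$.*
2. *Two solutions with the same $u_b$ satisfy $\int_\Omega(u(t)-v(t))^+\le\int_\Omega(u_0-v_0)^+$.*
3. *The vanishing viscosity approximations of Section 7 converge to $u$ in $L^1(Q)$.*

**Corollary 2.** *Let $\Gamma_D=\emptyset$ and $b=\dot B\,\mathrm{Id}$, with $B$ Lipschitz and nondecreasing. There is exactly one $[0,1]$-valued $u\in C([0,T];L^1(\Omega))$ with $u(0)=u_0$ and $B(u)\in L^2(0,T;H^1(\Omega))$ such that*
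$$\int_Q|u-c|\varphi_t+\operatorname{sgn}(u-c)\big(A(u)-A(c)-\nabla B(u)\big)\cdot\nabla\varphi+\int_S|A(c)\cdot n|\varphi\ge0\tag{2.3}$$
*for all $c\in[0,1]$ and $0\le\varphi\in C_c^\infty((0,T)\times\bar\Omega)$.*

## 3. Doubling with unequal weights

We begin with four elementary properties.

**(P1)** *If $\mathcal N\subset[0,1]$ is a Lebesgue-null Borel set, then $Z=0$ $\nu$-a.e. on $Q\times\mathcal N$.* By (2.1), for $\varphi\in C_c^1(Q)$ the $\xi$-marginal of $\varphi Z_i\,d\nu\,dz$ is absolutely continuous. So $1_{\mathcal N}Z_i\,d\nu\,dz$ annihilates all products $\varphi(z)p(\xi)$.

**(P2)** Call $p(z,\xi)$ *rough* if $\xi\mapsto p(\cdot,\xi)$ is a bounded Borel map into $C^1(\bar Q)$. Its mollifications in $\xi$ converge in $C^1(\bar Q)$ for a.e. $\xi$. By (P1), identity (2.1) therefore holds for rough $\psi$. Likewise (2.2) holds, away from $S_D$, when $\psi(\cdot,0)\in C^1$ and $\psi_\xi\ge0$ is rough.

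**(P3)** The definition is invariant under $u\mapsto1-u$. Here $A,\sigma_i,Z,f,\bar f$ become $A(1)-A,\ \sigma_i,\ -Z,\ 1-f,\ 1-\bar f$, evaluated at $1-\xi$. After integration by parts, the only leftover term is a boundary integral of $A(1)\cdot n\,(\psi(z,0)+\int\bar f\psi_\xi\,d\xi)$. Its first factor vanishes on $S_N$ and its second on $S_D$.

**(P4)** $\operatorname{ess\,lim}_{t\to0}\int_\Omega\int|\xi-u_0|\,d\nu_{t,x}\,dx=0$. Indeed, take $\psi=\theta(t)\varphi(x)(\xi-v(x))$ with $0\le\varphi\in C_c^1(\Omega)$, $v$ smooth and $\theta\to1_{[0,t]}$. This gives
$$\operatorname*{ess\,limsup}_{t\to0}\int\varphi\int(\xi-v)^2d\nu_{t,x}\,dx\le\int\varphi\,(u_0-v)^2dx.$$
Now let $v\to u_0$ and $\varphi\uparrow1$.

Fix two measure-valued solutions with the same $u_b$. Primes mark the second solution and its variable. Set
$$h(z,z',\xi)=f(z,\xi)\big(1-f'(z',\xi)\big),\qquad\mathsf T_i=X_i+X_i',$$
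$$\mathcal Z(z)=1+\int|Z|\,d\nu_z+\int|Z'|\,d\nu'_z\in L^2(Q).$$
Integrals containing $h$ are taken over all its variables. For $\Phi(z,z',\xi)$ rough in the differentiated variable and compactly supported in $Q\times Q$, (2.1) gives, for $i\geq 1$,
$$\int hX_i\Phi=-\int Z_i(1-f')\Phi\,d\nu_z\,dz\,dz',\qquad\int hX_i'\Phi=\int Z_i'f\,\Phi\,d\nu'_{z'}\,dz\,dz'.\tag{3.1}$$

**Lemma 3.** *Let $w,w',w''\in C_c^2(Q\times Q)$ satisfy $w,w'\ge0$ and $(w'')^2\le ww'$. Then*
$$\int h\Big[X_0w+X_0'w'+\sum\big(X_i^2w+X_i'^2w'+2X_iX_i'w''\big)\Big]\ge0 .$$

*Proof.* Let $H=H_\eta(\xi-\xi')$ be a smooth nondecreasing approximation of the Heaviside function. Use $wH$ in (2.2) for $\nu$, and integrate against $d\nu'dz'$. Use $-w'H$ in (2.2) for $\nu'$, and integrate against $d\nu\,dz$.

By (2.1), $-\langle\nu,Z_iX_i\psi\rangle=\langle f,X_i^2\psi\rangle$. Derivatives of $w'$ in $z'$ integrate to zero, so we may replace $-f'$ by $1-f'$. Hence, as $\eta\to0$, the two left sides tend to $\int h(X_0+\sum X_i^2)w$ and $\int h(X_0'+\sum X_i'^2)w'$.

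The sum of the right sides is at least $2\int w''Z\cdot Z'\dot H\,d\nu\,d\nu'dz\,dz'$. By two applications of (2.1), this equals $2\sum\int ff'\dot H\,X_iX_i'w''$, with $f'$ and $X_i'$ evaluated at $\xi'$. It tends to $-2\sum\int hX_iX_i'w''$. ∎

Let $h_0(z,\xi)=h(z,z,\xi)$ and $V=-\operatorname{div}\int_0^1b\,h_0\,d\xi$. Apply (3.1) to $\sigma_i\cdot\Xi(z')\rho_\varepsilon(z-z')$, where $\rho_\varepsilon$ is a standard mollifier and $\Xi\in C_c^1(Q;\mathbb R^d)$. In the limit we get $|\int h_0\,b:\nabla\Xi|\le C\|\mathcal Z\|_2\|\Xi\|_2$, so $V\in L^2(Q)$. Define
$$\mathcal K(\varphi)=\int h_0X_0\varphi+\int_QV\cdot\nabla\varphi .$$
Lemma 3 with $w=w'=w''=\varphi(z')\rho_\varepsilon(z-z')$ gives the interior Kato inequality
$$\mathcal K(\varphi)\ge0\qquad\text{for }0\le\varphi\in C_c^2(Q).\tag{3.2}$$

**Proposition 4.** *$\mathcal K(\varphi)\ge0$ for all $0\le\varphi\in C_c^2((0,T)\times\bar\Omega)$.*

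It suffices to show that each point of $S_N\cup S_D$ has a neighbourhood $U$ such that
$$\mathcal K(\varphi)\ge-o_\ell\quad\text{whenever }0\le\varphi\le1\text{ and }\operatorname{supp}\varphi\subset U\cap\{\operatorname{dist}(\cdot,S)<\ell\},\tag{3.3}$$
where $o_\ell\to0$ as $\ell\to0$, independently of $\varphi$.

Indeed, a partition of unity together with (3.2) and (3.3) then proves the proposition for $\varphi$ vanishing near $\Sigma$. By (H1), cutoffs of $\Sigma$ at scale $r$ have gradients that are bounded in $L^2$ and have shrinking supports. Since $V\in L^2$, these cutoffs can be removed.

We prove (3.3) in Sections 4–6.

## 4. The flux through a thin boundary box

Fix a point of $S_N$. After a rotation, $\Omega$ is locally $\{x_d>F(x_1,\dots,x_{d-1})\}$ with $F\in C^3$. We use the volume-preserving coordinates
$$y=(t,x_1,\dots,x_{d-1})\in\mathbb R^d,\qquad s=x_d-F,$$
with $y$ in a fixed small ball. On $S$ we have $n\,d\mathcal H^{d-1}dt=-\nabla s\,dy$. Put
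$$\alpha=A(\xi)\cdot\nabla s,\quad\gamma_0=\partial_\xi\alpha,\quad\gamma_i=\sigma_i(\xi)\cdot\nabla s,\quad\gamma=(\gamma_1,\dots,\gamma_d),\quad\beta=|\gamma|^2 .$$
These functions of $(y,\xi)$ are bounded in $C^2_y$, uniformly in $\xi$. For each $\xi$, we have $\nabla_y\gamma_i=0$ a.e. on $\{\gamma_i=0\}$.

For $0\le i\le d$ we can write $X_i=Y_i+\gamma_i\partial_s$, where $Y_i$ is a derivative in $y$ with bounded coefficients depending only on $\xi$. The inward flux is
$$j=\alpha-\gamma\cdot Z.$$
Let $\mathcal E(\ell)=\|\mathcal Z\|_{L^2(\{0<s<2\ell\})}$. Then $\sqrt\ell\le C\mathcal E(\ell)$, and $\mathcal E(\ell)\to0$ as $\ell\to0$.

For $\psi$ supported in the chart, (2.2) and an integration by parts in $\xi$ give
$$\langle\nu,j\psi_s\rangle-\langle f,\alpha\,\partial_s\psi_\xi\rangle-\iint_{s=0}\bar f\alpha\psi_\xi+C\int\mathcal Z\sup_\xi|\nabla_y\psi|\ \ge\ \langle\nu,|Z|^2\psi_\xi\rangle.\tag{4.1}$$

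Let $R=\{|y-y_0|\le\varepsilon,\ 0<s\le6\varepsilon^2\}$ and $p_\varepsilon(y)=\varepsilon+|\{\xi:0<\beta(y,\xi)<\varepsilon\}|$. Define
$$e_\varepsilon(y_0)=\varepsilon^{-d-1}\int_R\mathcal Z+\varepsilon^{-d}\int_{|y-y_0|\le\varepsilon}\sqrt{p_\varepsilon}.$$
By Cauchy–Schwarz and dominated convergence,
$$\int e_\varepsilon\,dy_0\le C\mathcal E(3\varepsilon^2)+C\int\sqrt{p_\varepsilon}\longrightarrow0.\tag{4.2}$$

**Lemma 5.** *Let $\eta>0$ and $\varepsilon<\varepsilon_0(\eta)$. Let $0\le\omega\in C^1$ have compact support in $R$ and satisfy $\omega+\varepsilon|\nabla_y\omega|+\varepsilon^2|\partial_s\omega|\le\varepsilon^{-d-2}$. Then for every $c\in[0,1]$,*
$$\max\big\{\langle\nu,1_{\xi>c}\,\omega j\rangle,\ -\langle\nu,1_{\xi<c}\,\omega j\rangle\big\}\le C\eta+C_\eta e_\varepsilon(y_0).$$

*Proof.* Let $\Theta(y,s)=\int_s^\infty\omega$. Taking $\psi=\pm\Theta$ in (4.1) gives $|\langle\nu,\omega j\rangle|\le Ce_\varepsilon$. So it suffices to bound $\langle\nu,1_{\xi>c}\omega j\rangle$ and $\langle\nu,1_{\xi\ge c}\omega j\rangle$ from above. The claim is invariant under (P3), which changes the signs of $\alpha$ and $j$. We may therefore assume $\alpha(y_0,c)\ge0$.

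Let $c_1$ be the largest $\xi\le c$ with $\alpha(y_0,\xi)\le\eta$, and let $I=(c_1,c)$, possibly empty. For small $\varepsilon$ and $|y-y_0|\le2\varepsilon$, we have $|\alpha(y,c_1)|\le2\eta$, and $\alpha\ge\eta/2$ on $I$. Define
$$P(y,\xi)=\int_{I\cap(\xi,1)}\frac\beta\alpha,\qquad\omega_P=\omega(y,s+P),\qquad\psi=\Theta(y,s+P)\,\chi_m(\xi),$$
where $\chi_m$ rises linearly from $0$ to $1$ on $[c_1,c_1+1/m]$. Then
$$\psi_s=-\omega_P\chi_m,\qquad\psi_\xi=1_I\frac\beta\alpha\,\omega_P\chi_m+\Theta(y,s+P)\,\dot\chi_m\ge0.$$

On the support of $\psi$ we have $P\le6\varepsilon^2$. The interval $I(y)=\{\xi\in I:P\le6\varepsilon^2\}$ satisfies $\int_{I(y)}\beta\le C\varepsilon^2$. Hence $|I(y)\cap\{\beta>0\}|\le Cp_\varepsilon(y)$, and for a.e. $y$,
$$\int_{I(y)}\big(\varepsilon^{-1}|\gamma|+|\nabla_y\gamma|\big)\,d\xi\le C\sqrt{p_\varepsilon(y)}.\tag{4.3}$$
Since $|\nabla_y(\beta/\alpha)|\le C_\eta|\gamma|$, it follows that $|\nabla_yP|\le C_\eta\varepsilon$ on the support of $\psi$. Thus $|\nabla_y\psi|\le C_\eta\varepsilon^{-d-1}$ and $|\nabla_y\omega_P|\le C_\eta\varepsilon^{-d-3}$.

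Insert $\psi$ in (4.1). For large $m$, the terms containing $\dot\chi_m$ are $O(\eta)$ on the left and nonnegative on the right. Letting $m\to\infty$,
$$\Big\langle\nu,\ \omega_P\Big(1_{\xi>c_1}j+1_I\frac{\beta|Z|^2}\alpha\Big)\Big\rangle\le-\langle f,1_I\beta\,\partial_s\omega_P\rangle-\iint_{s=0}1_I\bar f\beta\omega_P+C\eta+C_\eta e_\varepsilon .$$
Apply (2.1) to $1_I\gamma_i\omega_P$ and sum over $i$. This shows that the first two terms on the right add up to
$$\langle\nu,1_I\omega_P\,\gamma\cdot Z\rangle+\sum\langle f,1_IY_i(\gamma_i\omega_P)\rangle .$$
The last sum is at most $C_\eta e_\varepsilon$, by (4.3).

Move the term with $\gamma\cdot Z$ to the left. On $I$, the coefficient of $\omega_P$ becomes
$$\alpha-2\gamma\cdot Z+\frac{\beta|Z|^2}\alpha\ \ge\ \frac{(\alpha-\gamma\cdot Z)^2}\alpha\ \ge0 .$$
Dropping this contribution proves the bound with $1_{\xi\ge c}$ if $c_1<c$, and with $1_{\xi>c}$ if $c_1=c$.

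On $\{\xi=c\}$ we have $j=\alpha$ by (P1). This is positive in the first case and $O(\eta)$ in the second. So both bounds hold in both cases. ∎

We also need an elementary trace property.

**Lemma 6.** *Fix $i\ge1$. For a.e. $\xi$ there is a function $f^*$ with values in $[0,1]$ such that*
$$\frac1r\int_0^r\!\!\int_K|f(y,s,\xi)-f^*(y)|\,dy\,ds\to0\qquad(r\to0)$$
*for every compact $K\subset\{y:\gamma_i(y,\xi)\ne0\}$.*

*Proof.* By (P1), the measure $Z_i\,d\nu\,dz$ disintegrates with respect to $d\xi$. So by (2.1), $X_if(\cdot,\xi)$ is a finite measure on $Q$ for a.e. $\xi$. In Cartesian coordinates $X_i$ is a constant field, and it is transversal to $S$ over $K$. Hence $f(\cdot,\xi)$ has bounded variation on almost every line in that direction, and has a limit $f^*$ at the endpoint of the line. Along these lines $y$ changes by $O(s)$. Continuity of translations in $L^1$ finishes the proof. ∎

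## 5. Kato's inequality at the zero-flux boundary

Let $0\le\varphi\le1$ be supported in the chart and in $\{s<\ell\}$, with $\ell$ small. Write $\mathcal E=\mathcal E(\ell)\le1$. We prove (3.3) in the form
$$\mathcal K(\varphi)\ge-C\sqrt{\mathcal E}.\tag{5.1}$$
Constants $C$ are independent of $\ell,\varphi,\varepsilon$. The parameter $\varepsilon$ is taken small in terms of $\ell$ and $\varphi$.

### Step 1. The kernel

Put
$$\lambda(s')=(s'+\varepsilon^{4/3})^{3/4},\qquad\delta=\varepsilon\lambda .$$
These are always evaluated at $s'\in(0,\ell)$. Direct computation gives the following, with norms in $L^2(0,\ell)$:
$$
\begin{gathered}
\varepsilon\le\lambda\le1,\qquad\dot\delta\le\varepsilon^{2/3},\qquad|\ddot\delta|\le\dot\delta/\delta,\qquad\|\dot\lambda\|+\|\dot\delta^2/\delta\|\le C,\\
\|1/\lambda\|^2\le2\varepsilon^{-2/3},\qquad\int_0^\ell\big(\lambda^{-1}+\dot\lambda\lambda^{-1/2}\big)\le C\ell^{1/4}\le C\sqrt{\mathcal E}.
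\end{gathered}\tag{5.2}
$$

Let $\rho=\varepsilon^{-d}\rho_0((y-y')/\varepsilon)$ be a mollifier. Choose the support of $\rho_0$ inside the unit ball, and so small that
$$G_i:=\gamma_i(y,\xi)-\gamma_i(y',\xi)$$
satisfies $|G_i|\le\varepsilon/2$ on $\operatorname{supp}\rho$. Let $k_0$ be an even mollifier on $(-1,1)$, and set
$$\zeta=\frac{s-s'}\delta,\qquad k=\frac{k_0(\zeta)}\delta,\qquad\tilde k=(1+\dot\delta\zeta)\,k .$$
The function $\int_{-1}^\zeta k_0$ has $s$-derivative $k$ and $s'$-derivative $-\tilde k$. Therefore
$$\partial_s\tilde k+\partial_{s'}k=0.\tag{5.3}$$

Also $\tilde k=\partial_s\big(\int_{-1}^\zeta k_0+\dot\delta k_1(\zeta)\big)$, where $k_1(\zeta)=\int_{-1}^\zeta rk_0(r)\,dr$ is supported in $(-1,1)$. Hence, with $l=-\dot\delta\zeta\tilde k+\ddot\delta k_1(\zeta)$,
$$(\partial_s+\partial_{s'})\tilde k=\partial_sl,\qquad|\partial_s^ml|\le C\dot\delta\,\delta^{-1-m}\quad(m\le2).\tag{5.4}$$

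Let $\theta(s')=\theta_0(s'/\varepsilon^2)$, where $\theta_0$ increases smoothly from $0$ to $1$ on $[2,3]$. Put $\phi=\varphi(z')\theta(s')$. For $s'\ge2\varepsilon^2$ we have $\delta<s'$, so $0<s<2s'$ on the support of $\phi k$.

The function
$$\chi=\varepsilon^{-d}\delta^{-1}\,1\{|y-y'|\le\varepsilon,\ |s-s'|\le\delta,\ 2\varepsilon^2\le s'\le\ell\}$$
has bounded integrals in $z$ and in $z'$ separately. By (3.1) and Schur's test, for $i\geq 1$,
$$|\Phi|\le q(s')\chi\quad\Longrightarrow\quad\Big|\int h\Phi\Big|,\ \Big|\int hX_i\Phi\Big|,\ \Big|\int hX_i'\Phi\Big|\le C\mathcal E\|q\|.\tag{5.5}$$
The middle estimate requires no regularity in $z'$.

### Step 2. The basic inequality

Apply Lemma 3 with
$$w=\phi\rho\tilde k,\qquad w'=\phi\rho k,\qquad w''=\phi\rho k\sqrt{1+\dot\delta\zeta}.$$
Put $D_i=X_iw+X_i'w'$ and $w^\flat=w+w'-2w''$. Then
$$X_i^2w+X_i'^2w'+2X_iX_i'w''=\mathsf T_iD_i-X_iX_i'w^\flat.$$
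Write $\mathcal L_0(\Phi)=\int h\Phi$, and $\mathcal L_i(\Phi)=\int h\,\mathsf T_i\Phi$ for $i\ge1$. Lemma 3 becomes
$$\sum_{i=0}^d\mathcal L_i(D_i)\ge\sum\int hX_iX_i'w^\flat .\tag{5.6}$$
By (5.3),
$$D_i=(X_i'\phi)\rho k+\phi(\tilde k-k)Y_i\rho+\phi\,G_i\rho\,\partial_s\tilde k.\tag{5.7}$$

Three terms are immediately small, by (5.2) and (5.5).

- Since $w^\flat=\phi\rho k\big(\sqrt{1+\dot\delta\zeta}-1\big)^2$, we have $|X_i'w^\flat|\le C\chi\,\dot\delta^2/\delta$. So the right side of (5.6) is $O(\mathcal E)$.
- The middle term of (5.7) is bounded by $C\dot\lambda\chi$. It contributes $O(\mathcal E)$.
- For $i=0$, the last term of (5.7) is bounded by $C\chi/\lambda$. It contributes at most $C\int\lambda^{-1}=O(\sqrt{\mathcal E})$.

### Step 3. The curvature term

Fix $i\ge1$ and drop it from the notation. We claim that
$$\limsup_{\varepsilon\to0}\Big|\int h\,\mathsf T(\phi G\rho\,\partial_s\tilde k)\Big|\le C\sqrt{\mathcal E}.\tag{5.8}$$

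Write $\gamma'=\gamma(y',\xi)$, $g=|\gamma'|$ and $N=|\nabla\gamma(y',\xi)|+\varepsilon$. On $\operatorname{supp}\rho$ we have $|\nabla_y^mG|\le C\varepsilon^{1-m}N$ for $m\le2$. We use two facts.

**Fact A.** *For $\varepsilon\le\kappa\le1$, uniformly in $\xi$, we have $\displaystyle\int\frac{N^2}{g^2+\kappa^2}\,dy'\le\frac C\kappa$.*

Indeed, for a fixed spatial cutoff $\vartheta$,
$$\int\vartheta\frac{\kappa|\nabla\gamma|^2}{\gamma^2+\kappa^2}=-\int\arctan(\gamma/\kappa)\operatorname{div}(\vartheta\nabla\gamma)\le C,$$
and $\varepsilon^2/\kappa^2\le1/\kappa$.

**Fact B.** *Fix $(z',\xi)$ with $g\ge\lambda$. Let $\Phi(y)$ and $L(s)$ be supported in $\operatorname{supp}\rho$ and $\{|\zeta|\le1\}$ respectively. Suppose $|\nabla^m\Phi|\le\varepsilon^{-d-m}$ and $|\partial_s^mL|\le\delta^{-1-m}$ for $m\le2$. Then*
$$\Phi\,\partial_s^2L=X\Psi+\Psi_0,\qquad|\Psi|\le\frac{C\chi}{g\delta},\qquad|\Psi_0|\le\frac{C\chi}{\varepsilon^2g^2}.$$

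Indeed, $|\gamma|\ge g/2\ge\varepsilon/2$ on $\operatorname{supp}\Phi$. Take
$$\Phi_1=Y(\Phi/\gamma),\qquad\Psi=(\Phi\,\partial_sL-\Phi_1L)/\gamma,\qquad\Psi_0=Y(\Phi_1/\gamma)\,L,$$
and use $\varepsilon g\ge\delta$.

Since $\mathsf T\rho=0$, (5.4) gives
$$
\mathsf T(\phi G\rho\,\partial_s\tilde k)=\underbrace{\phi(\mathsf TG)\rho\,\partial_s\tilde k}_{(a)}+\underbrace{\phi G^2\rho\,\partial_s^2\tilde k}_{(b)}+\underbrace{\phi\gamma'G\rho\,\partial_s^2l}_{(c)}+\underbrace{\theta(X'\varphi)G\rho\,\partial_s\tilde k}_{(d)}+\underbrace{\varphi\dot\theta\gamma'G\rho\,\partial_s\tilde k}_{(e)} .
$$

**(a)** We have $\mathsf TG=Y\gamma(y)-Y\gamma(y')=O(\varepsilon)$. So this term is bounded by $C\chi/\lambda$ and contributes $O(\sqrt{\mathcal E})$.

**(b)** Let $\kappa=\max(\lambda,\sqrt{\mathcal E}\,\varepsilon^{2/3})$. Where $g<\kappa$, use the direct bound $C\chi N^2/\lambda^2$. Where $g\ge\kappa$, use Fact B with amplitude $C\varepsilon^2N^2$. Altogether the term equals $X\Psi+\Psi_0$, with
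$$|\Psi|\le\frac{C\varepsilon\chi}{\kappa\lambda},\qquad|\Psi_0|\le C\chi\,\frac{\kappa^2}{\lambda^2}\,\frac{N^2}{g^2+\kappa^2}.$$
By (5.5), Fact A and (5.2), its contribution is at most
$$C\mathcal E\Big\|\frac{\varepsilon}{\kappa\lambda}\Big\|+C\int_0^\ell\frac{\kappa}{\lambda^{2}}\le C\sqrt{\mathcal E}.$$

**(c)** Argue in the same way, with threshold $g=\lambda$ and amplitude $Cg\varepsilon N\dot\delta$. This gives
$$|\Psi|\le C\chi\,\frac{\varepsilon\dot\lambda}{\lambda}\le C\chi\dot\lambda,\qquad|\Psi_0|\le\frac{C\chi\dot\lambda N}{\max(g,\lambda)}.$$
By Fact A and Cauchy–Schwarz, $\int N/\max(g,\lambda)\,dy'\le C\lambda^{-1/2}$. By (5.2) and (5.5), the contribution is $O(\sqrt{\mathcal E})$.

**(d)** This term has zero integral in $z$ and is bounded by $C\|\nabla\varphi\|_\infty(s')^{-3/4}\chi$. For fixed $s'>0$, the supports of $\chi(\cdot,z')$ shrink to $z'$ with bounded eccentricity. By Lebesgue's differentiation theorem and dominated convergence, the contribution tends to $0$.

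**(e)** This term equals
$$X(\varphi\dot\theta G\rho\tilde k)-\varphi\dot\theta\,\big[Y(G\rho)\tilde k+G^2\rho\,\partial_s\tilde k\big].$$
For the first part, apply (5.5) with $3\varepsilon^2$ in place of $\ell$ and $q=C/\varepsilon$. It contributes $O(\mathcal E(3\varepsilon^2))\to0$.

The bracket has zero integral in $z$ and is bounded by $CN\chi$. For fixed $\xi$, its contribution is therefore at most
$$C\varepsilon^{-2}\iint_{s'<3\varepsilon^2}N\chi\,|f(z,\xi)-f^*(y')|\,dz\,dz'.$$
On $\{g=0\}$ we have $N=\varepsilon$ a.e. Over compact subsets of $\{g>0\}$, the integral tends to zero by Lemma 6. The rest of $\{g>0\}$ contributes at most a constant times its measure. So the integral tends to zero for a.e. $\xi$, and it is uniformly bounded.

This proves (5.8).

### Step 4. The main term

The first term of (5.7) contributes $M_\varepsilon+J_\varepsilon$ to (5.6), where
$$M_\varepsilon=\sum_{i=0}^d\mathcal L_i\big(\theta(X_i'\varphi)\rho k\big),\qquad J_\varepsilon=\sum_{i=0}^d\mathcal L_i\big(\gamma_i(y',\xi)\,\omega\big),\qquad\omega=\varphi\dot\theta\rho k\ge0 .$$
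By (3.1),
$$M_\varepsilon=\int h\,\theta\rho k\,X_0'\varphi+\int V_\varepsilon\cdot\nabla\varphi\,dz'.$$
Here $V_\varepsilon$ does not depend on $\varphi$ and satisfies $|V_\varepsilon(z')|\le C\mathcal Z(z')+C\int\chi\mathcal Z\,dz$. So $V_\varepsilon$ is bounded in $L^2$.

For $\Xi\in C_c^1(\{0<s'<\ell\};\mathbb R^d)$ and small $\varepsilon$,
$$\int V_\varepsilon\cdot\Xi=\int h\,\rho k\,b:\nabla\Xi+\sum\int h\,(\sigma_i\cdot\Xi)\,\mathsf T_i(\rho k).$$
On $\operatorname{supp}\Xi$, the kernel $\mathsf T_i(\rho k)$ is $O(\chi)$ and has zero integral in $z$. As in (d), the last sum tends to zero. Hence $V_\varepsilon\rightharpoonup V$ in $L^2$, and $M_\varepsilon\to\mathcal K(\varphi)$.

### Step 5. The boundary term

Evaluate $J_\varepsilon$ using (3.1) and
$$\int h\,\gamma_0(y',\xi)\,d\xi=\iint_{\xi>\xi'}\big(\alpha(y',\xi)-\alpha(y',\xi')\big)\,d\nu_z\,d\nu'_{z'}.$$
The diagonal $\xi=\xi'$ does not contribute, by (P1). Replacing $y'$ by $y$ in the flux of the first solution costs at most $C\varepsilon\iint\omega\,\mathcal Z(z)\le C\mathcal E(3\varepsilon^2)$. Thus
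$$J_\varepsilon=\int\omega\,1_{\xi>\xi'}\big(j(z,\xi)-j'(z',\xi')\big)\,d\nu_z\,d\nu'_{z'}\,dz\,dz'+o(1).$$

A fixed multiple of $\varepsilon^2\omega$ satisfies the hypotheses of Lemma 5 in either variable. The other variable ranges over a layer of thickness at most $6\varepsilon^2$. Apply the lemma to $\nu$ with $(y_0,c)=(y',\xi')$, and to $\nu'$ with $(y_0,c)=(y,\xi)$. This gives
$$J_\varepsilon\le C\eta+C_\eta\int e_\varepsilon+o(1).$$
By (4.2), and since $\eta$ is arbitrary, $\limsup J_\varepsilon\le0$.

Letting $\varepsilon\to0$ in (5.6) now proves (5.1).

## 6. The Dirichlet boundary

Let $U$ be a small neighbourhood of a point of $S_D$, meeting $S$ only in $S_D$. Extend the coefficients as $C^2$ functions on $\mathbb R$.

A hat denotes evaluation at $\xi+u_b(z)$, and $\hat\nu$ is the corresponding translate of $\nu$. Put
$$p_i=\hat\sigma_i\cdot\nabla u_b,\qquad W_i=\hat Z_i-p_i,\qquad\hat X_i=\hat\sigma_i\cdot\nabla,\qquad\hat X_i^\dagger\psi=\operatorname{div}(\hat\sigma_i\psi).$$
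In this section all $\xi$-integrals run over $\xi>0$.

Let $\psi\in C^2$ be supported over $U$ and vanish for $\xi\le0$. Then $\langle\hat f,\psi_\xi\rangle=\langle\hat\nu,\psi\rangle$, and the test function $\psi(z,\xi-u_b)$ produces no boundary terms. Identity (2.1) becomes
$$\langle\hat f,\hat X_i^\dagger\psi\rangle=-\langle\hat\nu,W_i\psi\rangle.\tag{6.1}$$
If $\psi_\xi\ge0$, inequality (2.2) becomes
$$\langle\hat f,\psi_t+\hat a\cdot\nabla\psi-(\partial_tu_b+\hat a\cdot\nabla u_b)\psi_\xi\rangle-\sum\langle\hat\nu,W_i(\hat X_i\psi+p_i\psi_\xi)+p_i\hat X_i\psi\rangle\ge\langle\hat\nu,|W|^2\psi_\xi\rangle.$$
Rewrite the sum using (6.1) and $\operatorname{div}\hat b=\hat b_\xi\nabla u_b$. With $L=\partial_t+\hat a\cdot\nabla+\hat b:D^2$, we obtain
$$\langle\hat f,L\psi\rangle+C\int_Q\sup_\xi\psi\ \ge\ \langle\hat\nu,|W|^2\psi_\xi\rangle.\tag{6.2}$$
Letting $\psi\uparrow\phi(z)1_{\xi>0}$ shows that $m(\phi)=\langle\hat f,L\phi\rangle+C\int_Q\phi$ is a nonnegative Radon measure on $U$. Define $m'$ in the same way from the second solution.

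Let $\varphi$ be as in (3.3), for a neighbourhood compactly contained in $U$. Put $w=\varphi(z)\rho_\varepsilon(z'-z)$, with a mollifier shifted into an interior cone of $\Omega$. Then $w(z,\cdot)$ has compact support in $Q$ for every $z\in\bar Q$. On the support of $w$, points of $Q$ lie in
$$\Lambda_\ell=K\cap Q\cap\{\operatorname{dist}(\cdot,S)<2\ell\},$$
where $K\subset U$ is a fixed compact set. These sets decrease to $\emptyset$.

Let $\pi(\xi,\xi')=\dot H_\eta(\xi-\xi')\vartheta(\xi)\vartheta(\xi')$, where $\vartheta\in C_c^\infty(0,\infty)$ and $0\le\vartheta\le1$. Repeat the proof of Lemma 3 using (6.1) and (6.2), with test functions $w\int_0^\xi\pi(\cdot,\xi')$ and $w\int_0^{\xi'}\pi(\xi,\cdot)$. Let $\eta\to0$ and then $\vartheta\uparrow1$. Writing $\hat f_0=\hat f(z,0)$ and $\hat f_0'=\hat f'(z',0)$, we get
$$\int\Big[\hat f(\hat f_0'-\hat f')Lw+\hat f'(\hat f_0-\hat f)L'w-2\hat f\hat f'\sum\hat X_i^\dagger\hat X_i'^\dagger w\Big]\ge-C\ell .$$

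Positivity of $m$ and $m'$ gives
$$\int\hat f(1-\hat f_0')Lw\ge-C\ell,\qquad\int\hat f_0\hat f'L'w\le m'(\Lambda_\ell).$$
Also $|\int L'w\,dz'|\le C\varphi$ by (H3). With $\hat h=\hat f(1-\hat f')$, it follows that
$$\int\hat h\Big[Lw+L'w+2\sum\hat X_i^\dagger\hat X_i'^\dagger w\Big]\ge-C\ell-m'(\Lambda_\ell).\tag{6.3}$$

Let $\hat X_0=\partial_t+(\hat a-\operatorname{div}\hat b)\cdot\nabla$, $q_i=\operatorname{div}\hat\sigma_i$ and $\hat D_i=(\hat X_i+\hat X_i')w$. The bracket in (6.3) equals
$$\hat D_0+\sum\big[\hat X_i^\dagger(\hat D_i+q_i'w)+\hat X_i'^\dagger(\hat D_i+q_iw)\big].$$
The coefficients of $\hat X_0,\dots,\hat X_d$ are Lipschitz. So $w$ and $\hat D_i-\rho_\varepsilon\hat X_i\varphi$ are bounded by $C\varphi\,\varepsilon^{-1-d}1_{|z-z'|<C\varepsilon}$. By (6.1), these terms contribute at most $C\int_{\Lambda_\ell}\mathcal Z$.

What remains is $\int\hat h\rho_\varepsilon\hat X_0\varphi+\int\hat V_\varepsilon\cdot\nabla\varphi$, where $\hat V_\varepsilon$ is bounded in $L^2$ by (6.1). For interior test fields $\Xi$, Lebesgue differentiation gives, as in Step 4,
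$$\int\hat V_\varepsilon\cdot\Xi\to\int\hat h_0\operatorname{div}(\hat b\,\Xi).$$
The terms containing $\operatorname{div}\hat b$ cancel. So the remaining expression tends to $\mathcal K^+(\varphi)$, which is defined like $\mathcal K(\varphi)$ with $h_01_{\xi>u_b}$ in place of $h_0$. Therefore
$$\mathcal K^+(\varphi)\ge-C\ell-m'(\Lambda_\ell)-C\int_{\Lambda_\ell}\mathcal Z .$$
Applying (P3) and exchanging the two solutions gives the corresponding bound for $\mathcal K-\mathcal K^+$. This proves (3.3), and hence Proposition 4. ∎

## 7. Proof of Theorem 1

**Uniqueness and contraction.** Take $\varphi=\varphi(t)$ in Proposition 4 and use (P4). For a.e. $t$,
$$\int_\Omega\iint(\xi-\xi')^+\,d\nu_{t,x}\,d\nu'_{t,x}\,dx\le\int_\Omega(u_0-u_0')^+dx .$$
Choosing $\nu'=\nu$ shows that $\nu$ is a Dirac mass almost everywhere. Contraction and uniqueness follow.

**Continuity in time.** Apply the interior inequality (3.2) to $u$ and $u(\cdot+\tau)$, in both orders. For $\varphi\in C_c^2(\Omega)$ with $0\le\varphi\le1$, and a.e. $t$,
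$$\int\varphi\,|u(t+\tau)-u(t)|\le2\operatorname*{ess\,sup}_{r<2\tau}\|u(r)-u_0\|_{1}+C_\varphi\|u(\cdot+\tau)-u\|_{L^1((0,T-\tau)\times\Omega)}.$$
The right side tends to zero with $\tau$. Since $u$ is bounded, $u\in C([0,T];L^1(\Omega))$.

**Existence and convergence.** Choose continuous, uniformly bounded $\sigma_i^\mu\to\sigma_i$ a.e., with $\sigma_i^\mu=\sigma_i$ if $\Gamma_D\ne\emptyset$. Extend $A$ and $\sigma_i^\mu$ by constants outside $[0,1]$. Replace $b$ in (1.1) by $\sum\sigma_i^\mu\otimes\sigma_i^\mu+\mu\,\mathrm{Id}$.

This uniformly parabolic problem has a weak solution $u^\mu\in L^2(0,T;H^1(\Omega))$, by linear theory and Schauder's theorem. Testing with $(u^\mu-1)^+$ and $(u^\mu)^-$, and using (H2), gives $0\le u^\mu\le1$.

Put $Z_i^\mu=\sigma_i^\mu(u^\mu)\cdot\nabla u^\mu$ and $\bar f^\mu=1_{u^\mu|_S>\xi}$. Green's formula gives (2.1) with coefficients $\sigma^\mu$. Testing with $\psi(z,u^\mu)$ gives (2.2) as an equality, with two extra terms: $-\mu\int\nabla u^\mu\cdot\nabla_x\psi$ on the left and $\mu\int|\nabla u^\mu|^2\psi_\xi$ on the right.

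Take $\psi=\theta(t)(\xi-u_b)$ with $\theta\uparrow1_{[0,T)}$, setting $u_b=0$ if $\Gamma_D=\emptyset$. This bounds $Z^\mu$ and $\sqrt\mu\,\nabla u^\mu$ in $L^2(Q)$. If $\Gamma_D=\emptyset$, the choice $\psi=\theta(t)\int_0^\xi p$ also gives
$$\int_Q|Z^\mu|^2p(u^\mu)\le C\|p\|_{L^1}\qquad\text{for continuous }p\ge0.\tag{7.1}$$

Along a subsequence, $u^\mu$ generates a Young measure $\nu$, the functions $\bar f^\mu$ converge weakly-$*$ to some $\bar f$, and the measures $Z^\mu\delta_{u^\mu}dz$ converge weakly. By the $L^2$ bound, their limit is $Z\,d\nu\,dz$ with $Z\in L^2(d\nu\,dz)$.

Identity (2.1) passes to the limit. The right side of (2.2) is lower semicontinuous, because $|Z^\mu|^2\ge2Z^\mu\cdot q-|q|^2$ for every continuous $q(z,\xi)$.

It remains to treat $\int Z_i^\mu\,\sigma_i^\mu(u^\mu)\cdot\nabla_x\psi$. This converges directly if $\Gamma_D\ne\emptyset$. Otherwise, by (7.1), replacing $\sigma_i^\mu$ by a fixed $\sigma_i^{\mu_0}$ costs at most $C\|\sigma_i^\mu-\sigma_i^{\mu_0}\|_{L^2}$. Let $\mu\to0$, and then let $\mu_0\to0$ using (P1), which relies only on (2.1).

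So the limit is a measure-valued solution. By uniqueness it equals $\delta_u$, and the whole family $u^\mu$ converges to $u$ strongly. ∎

## 8. Proof of Corollary 2

Let $\Pi\subset(0,1)$ be the set where $\dot B$ exists and is positive. Set $\dot B=0$ elsewhere, and let $\sigma_i=\sqrt{\dot B}\,e_i$.

The solution of Theorem 1 satisfies $\nabla B(u)=\sqrt{\dot B(u)}\,Z\in L^2$, by (2.1). Letting $\psi\to\varphi\operatorname{sgn}(\xi-c)$ in (2.2), and using $|2\bar f-1|\le1$, gives (2.3).

Conversely, let $u$ be as in the corollary. We show that it is an entropy solution in our sense. The cases $c=0,1$ of (2.3) give the weak formulation
$$\langle\partial_tu,\varphi\rangle=\int_Q\big(A(u)-\nabla B(u)\big)\cdot\nabla\varphi,\qquad\varphi\in L^2(0,T;H^1(\Omega)).\tag{8.1}$$
This is (2.2) for $\psi$ independent of $\xi$.

The set $B([0,1]\setminus\Pi)$ is null, so $\nabla B(u)=0$ a.e. on $\{u\notin\Pi\}$. Define
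$$Z=1_\Pi(u)\frac{\nabla B(u)}{\sqrt{\dot B(u)}},\qquad\bar f=\begin{cases}1_{B(u)|_S>B(\xi)},&\xi\in\Pi,\\1_{A(\xi)\cdot n>0},&\xi\notin\Pi.\end{cases}$$

*Levels in $\Pi$.* Let $p$ be bounded and Borel, and vanish outside $\Pi_m=\{\dot B>1/m\}$. Then $\int_0^up$ is a Lipschitz function of $B(u)$. Its gradient is $p(u)\nabla B(u)/\dot B(u)$ and its trace is $\int\bar fp\,d\xi$. Green's formula, applied with $p\sqrt{\dot B}$ in place of $p$, gives (2.1) for $\psi=\varphi p$.

Now let $p,\varphi\ge0$ and test (8.1) with $\varphi\int_0^up$. Let $\eta(r)=\int_0^r\int_0^\xi p$. Convexity gives
$$\big(u(t)-u(t-\tau)\big)\dot\eta(u(t))\ge\eta(u(t))-\eta(u(t-\tau)),$$
where $u=u_0$ for negative times. Dividing by $\tau$ and letting $\tau\to0$, for $\varphi(T)=0$,
$$\langle\partial_tu,\varphi\dot\eta(u)\rangle\ge-\int_Q\eta(u)\varphi_t-\int_\Omega\eta(u_0)\varphi(0).$$
Moreover $A(u)\cdot\nabla\int_0^up=\operatorname{div}\int_0^uAp$. Together these give (2.2) for $\psi=\varphi\int_0^\xi p$.

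Taking $p=1_{\Pi_m}$ and $\varphi=\varphi(t)$ shows that $Z\in L^2(Q)$. Letting $m\to\infty$ extends both conclusions to all bounded $p$ vanishing outside $\Pi$.

*Levels outside $\Pi$.* If $p$ vanishes on $\Pi$, then (2.1) is trivial. Combining (2.3) with (8.1) gives the entropy inequality for $(u-c)^+$, with boundary term $(A(c)\cdot n)^+$. For $p\geq 0$, integrating it against $p(c)\,dc$ gives (2.2) for $\psi=\varphi\int_0^\xi p$, since $p(u)|Z|^2=0$.

General test functions follow by a partition of unity in $\xi$ and density. Theorem 1 now gives uniqueness. ∎
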